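\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\ol}{\overline}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bd}{\boldsymbol{\delta}}

\title{Hilbert's tenth problem for binary and ternary quadratic forms over $\Z[t]$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that no algorithm can decide whether a ternary quadratic form over $\Z[t]$ represents a certain fixed integer. Hilbert's tenth problem over $\Z[t]$ is therefore unsolvable already for one equation of degree two in three unknowns, in contrast to Siegel's theorem over $\Z$. We also prove that representation by binary forms is decidable, so that three variables is the exact threshold. The main ingredient is a rigidity property of Golay's complementary polynomials.
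\end{abstract}

\maketitle

\section{Introduction}

Let $q$ be a quadratic form in $n$ variables with coefficients in a ring $R$, and let $m \in R$. We are concerned with the problem of deciding whether $q$ \emph{represents} $m$, that is, whether
\[q(x_1,\dots,x_n)=m\]
has a solution in $R^n$.

Over the integers this problem is well understood. Siegel \cite{siegel} gave an algorithm for an arbitrary quadratic equation in any number of unknowns, and a second algorithm was found by Grunewald and Segal \cite{gs}. Explicit bounds for the least solution are also available, see Dietmann \cite{dietmann}. On the other hand, the theorem of Davis, Putnam, Robinson and Matiyasevich \cite{mat} shows that general Diophantine equations are undecidable. By a device of Skolem this remains true in degree four. We refer to \cite{gasarch} for a survey of the role of the degree, to \cite{sun} for recent work on the number of unknowns, and to \cite{kp} for other finitely generated rings.

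The simplest finitely generated domain of characteristic zero beyond the number rings is $\Z[t]$. An equation with integer coefficients is soluble over $\Z[t]$ if and only if it is soluble over $\Z$, so quartic equations are again undecidable. Linear equations are decidable \cite{asch}. This raises the question of whether Siegel's theorem survives.

The following example shows a new feature. Put $t=z+z^{-1}$. Then
\[x_1^2+tx_1x_2+x_2^2=(x_1+x_2z)(x_1+x_2z^{-1}),\]
and the representations of $1$ by this form are given by $x_1+x_2z=\pm z^a$ with $a \in \Z$. Thus an integer can be stored in an exponent, and it can be recovered by differentiating at $z=1$. This is the basis of Denef's work \cite{denef} on Diophantine problems over polynomial rings. More recently, Dong \cite{dong} used congruences modulo powers of $z-1$ to prove that systems of linear equations over $\Z[z,z^{-1}]$ become undecidable if some of the unknowns are required to be monomials.

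Both arguments use systems of conditions, with new unknowns for every integer to be stored. We shall also read off exponents by differentiation. However, we show that a single ternary equation can store any number of them, and that arbitrary Diophantine relations among them can be imposed by passing to a sublattice. This leads to our main result.

\begin{theorem}\label{thm.ternary}
There is a positive integer $m$ such that no algorithm can decide whether a given ternary quadratic form over $\Z[t]$ represents $m$. This remains true if the form is required to be equivalent over $\Q(t)$ to
\[x_1^2+x_2^2+(4-t^2)x_3^2.\]
\end{theorem}

We are not aware of an earlier undecidability result for a single quadratic equation over $\Z[t]$, in any number of unknowns. Since further indeterminates may be specialized to zero, we obtain the following consequence.

\begin{theorem}\label{thm.h10}
For every $d \ge 1$, Hilbert's tenth problem over $\Z[t_1,\dots,t_d]$ is unsolvable for a single equation of degree two in three unknowns.
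\end{theorem}

The degree is best possible. Our last result shows that the number of variables in Theorem \ref{thm.ternary} cannot be reduced either.

\begin{theorem}\label{thm.binary}
There is an algorithm which decides whether a given binary quadratic form over $\Z[t]$ represents a given element of $\Z[t]$.
\end{theorem}

Theorem \ref{thm.ternary} rules out any computable search bound for ternary forms over $\Z[t]$. It is essential that the displayed form is definite on an interval of length exactly $4$. Indeed, suppose that $q$ is positive definite on a closed interval $I$ of greater length. Then the solutions of $q(\bx)=m$ are bounded on $I$. By Chebyshev's theorem, an integer polynomial of degree $d \ge 1$ has maximum modulus at least $2(\vert I\vert/4)^d$ on $I$, so a finite search suffices.

Theorem \ref{thm.binary} concerns forms, and we do not treat equations in two unknowns with linear terms. Also, the proof of Theorem \ref{thm.ternary} depends on the integrality of the coefficients and says nothing about $\Q[t]$.

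\subsection*{Notation}

We write $\Lambda=\Z[z,z^{-1}]$ and $\Lambda_{\Q}=\Q[z,z^{-1}]$. If $F$ is a Laurent polynomial in any number of variables, then $\ol{F}$ is obtained by inverting all of them. Throughout, $t=z+z^{-1}$. Thus $\Z[t]$ is the set of $F \in \Lambda$ with $\ol F=F$, and $\Lambda=\Z[t] \oplus \Z[t]z$. The constant coefficient of $F\ol F$ is the sum of the squares of the coefficients of $F$.

For $\be \in \Z^{\ell}$ we put $z^{\be}=(z^{e_1},\dots,z^{e_\ell})$. The $p$-th cyclotomic polynomial is denoted by $\Phi_p$. Our parameters will be subject to several assumptions, which are labelled as they appear and collected at the end of the paper.

\subsection*{Setup}

On the free $\Z[t]$-module $\mathcal{F}=\Z[t] \times \Lambda$ of rank three, we consider the quadratic form
\[q_0(S,W)=S^2+4W\ol W.\]
If $W=X+Yz$, this equals $S^2+(2X+tY)^2+(4-t^2)Y^2$. The forms in Theorem \ref{thm.ternary} will be restrictions of $q_0$ to free submodules of rank three.

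By \cite{mat} there is an integer polynomial $f$ such that the set of $c \in \Z$ for which $f(c,U_2,U_3,\dots)=0$ is soluble in integers is not recursive. We first bring this equation into a convenient shape.

Introducing new unknowns and using $2UU'=(U+U')^2-U^2-U'^2$, we replace it by a system consisting of $U_1=c$, further linear equations, and equations $V=U^2$. The last of these is equivalent to
\[(2U)^2+(V-1)^2-(V+1)^2=0,\]
and we introduce three new unknowns for the three brackets. Finally, equations $U+U'=0$ provide as many copies of $U$ and $-U$ as we wish. We arrive at a system $\Sigma$ in integer unknowns $U_1,\dots,U_n$ consisting of equations
\begin{equation}\label{eq.linear}
\sum_{a \in A} U_a=c_A
\end{equation}
for certain sets $A \subset \{1,\dots,n\}$, and equations
\begin{equation}\label{eq.quadratic}
\sum_{a \in T} \gamma_aU_a^2=0
\end{equation}
for certain \emph{pairwise disjoint} triples $T$, where $\gamma_a=\pm 1$. We put $\gamma_a=0$ if $a$ lies in none of the triples. Only one of the constants $c_A$ depends on $c$.

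Let $k=6n$ and $N=4^k$. We shall compute from $\Sigma$ a basis of a submodule $\mathcal{L} \subset \mathcal{F}$ of rank three such that $q_0$ takes the value $N^2$ on $\mathcal{L}$ if and only if $\Sigma$ is soluble. Since $N$ does not depend on $c$, this proves Theorem \ref{thm.ternary} with $m=N^2$.

\section{Golay's Complementary Pairs}

Following Golay \cite{golay}, we define polynomials $P_\ell,Q_\ell \in \Z[y_1,\dots,y_\ell]$ by $P_0=Q_0=1$ and
\[P_{\ell}=P_{\ell-1}+y_{\ell}Q_{\ell-1}, \qquad Q_{\ell}=P_{\ell-1}-y_{\ell}Q_{\ell-1}.\]
Each of them is a sum of all $2^{\ell}$ squarefree monomials, with coefficients $\pm 1$. By induction,
\begin{equation}\label{eq.golay}
P_{\ell}\ol{P_{\ell}}+Q_{\ell}\ol{Q_{\ell}}=2^{\ell+1}.
\end{equation}
Substituting $\by=z^{\be}$ gives a family of solutions in $\Lambda$ with $\ell$ free exponents. The aim of this section is to single out this family by a congruence.

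Let $v$ be a further variable. A \emph{lift} of a polynomial in $\by$ is obtained by multiplying each of its terms by some integer power of $v$. The following lemma is related to the classification of Golay arrays of size $2 \times \dots \times 2$ by Xue and Wang \cite{xw}. We give a direct proof.

\begin{lemma}\label{lem.lift}
Let $F$ and $G$ be lifts of $P_\ell$ and $Q_\ell$ with $F\ol F+G\ol G=2^{\ell+1}$. Then there are integers $g,g',f_1,\dots,f_\ell$ such that
\[F=v^{g}P_\ell(v^{f_1}y_1,\dots,v^{f_\ell}y_\ell), \qquad G=v^{g'}Q_\ell(v^{f_1}y_1,\dots,v^{f_\ell}y_\ell).\]
\end{lemma}

\begin{proof}
The case $\ell=0$ is trivial. For $\ell \ge 1$, write $F=A+y_\ell B$ and $G=C-y_\ell D$, where $A,C$ are lifts of $P_{\ell-1}$ and $B,D$ are lifts of $Q_{\ell-1}$. The coefficient of $y_\ell$ in $F\ol F+G\ol G$ vanishes, so that
\begin{equation}\label{eq.cross}
\ol AB=\ol CD.
\end{equation}

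We claim that $\ol A$ and $D$ are coprime in the factorial ring $\Q[v^{\pm1},y_1^{\pm1},\dots,y_{\ell-1}^{\pm1}]$. Let $H$ be a common divisor. Define the width of a non-zero Laurent polynomial in $y_j$ as the difference between the largest and the smallest exponent of $y_j$ in it. Widths are additive in products and cannot increase when we put $v=1$. The widths of $D$ are unchanged by this substitution, and hence so are those of $H$. But $H(1,\by)$ divides $\ol{P_{\ell-1}}$ and $Q_{\ell-1}$, so it is a unit by \eqref{eq.golay}. Thus all widths of $H$ vanish, and up to a unit $H$ depends only on $v$. It then divides each coefficient of $D$ as a polynomial in $\by$. These coefficients are units, and the claim follows.

In the same way, $\ol C$ and $B$ are coprime. By \eqref{eq.cross}, the quotient $C/A$ is therefore a unit. It equals $1$ at $v=1$, so $C=v^jA$ for some $j$, and then \eqref{eq.cross} gives $D=v^jB$. Hence
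\[F=A+y_\ell B, \qquad G=v^j(A-y_\ell B),\]
and $A\ol A+B\ol B=2^{\ell}$. The lemma follows on applying the induction hypothesis to $A$ and $B$.
\end{proof}

Now let $\be \in \Z^{\ell}$, and let $M$ be a positive integer such that
\begin{equation}\tag{$\mathfrak{M}_1$}
\bd \cdot \be \not\equiv 0 \pmod M \quad \text{for all non-zero } \bd \in \{-2,\dots,2\}^{\ell}.
\end{equation}
Then the numbers $\bd \cdot \be$ with $\bd \in \{-1,0,1\}^\ell$ are distinct modulo $M$.

\begin{lemma}\label{lem.rigid}
Assume $(\mathfrak{M}_1)$. Suppose that $P,Q \in \Lambda$ satisfy $P\ol P+Q\ol Q=2^{\ell+1}$ and
\[P \equiv P_\ell(z^{\be}), \qquad Q \equiv Q_\ell(z^{\be}) \pmod{z^M-1}.\]
Then $P=z^{g}P_\ell(z^{\be'})$ and $Q=z^{g'}Q_\ell(z^{\be'})$, where $\be' \equiv \be$ and $g \equiv g' \equiv 0 \pmod M$.
\end{lemma}

\begin{proof}
Consider the $2^\ell$ residue classes $\boldsymbol{\omega} \cdot \be$ modulo $M$ with $\boldsymbol{\omega} \in \{0,1\}^\ell$. The coefficients of $P$ with exponents in any one of these classes have sum $\pm 1$, and the same holds for $Q$. This accounts for at least $2^{\ell+1}$ non-zero coefficients. But the squares of all coefficients of $P$ and $Q$ add up to exactly $2^{\ell+1}$. Hence each of $P$ and $Q$ has exactly one term in each of these classes, and no other terms.

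In other words, $P=F(z^M,z^{\be})$ and $Q=G(z^M,z^{\be})$ for lifts $F$ and $G$ of $P_\ell$ and $Q_\ell$. Write
\[F\ol F+G\ol G-2^{\ell+1}=\sum_{\bd \in \{-1,0,1\}^\ell} C_{\bd}(v)\,y_1^{\delta_1}\cdots y_\ell^{\delta_\ell}.\]
This vanishes for $v=z^M$ and $\by=z^{\be}$. Different $\bd$ contribute to different classes of exponents modulo $M$, so every $C_{\bd}$ is zero. We may now apply Lemma \ref{lem.lift}.
\end{proof}

\section{The ternary equation}

A pair $(P,Q)$ amounts to four unknowns over $\Z[t]$. We remove one of them by means of the identity
\[q_0(P\ol P-Q\ol Q,\ \ol PQ)=(P\ol P+Q\ol Q)^2.\]
From now on let $\ell=2k-1$, so that $2^{\ell+1}=N$. For $\bb,\bx \in \Z^k$ we put
\[\be(\bb,\bx)=(b_1,\ x_1-x_2,\ b_2,\ x_2-x_3,\ \dots,\ x_{k-1}-x_k,\ b_k)\]
and
\[P_{\bb,\bx}=P_\ell(z^{\be(\bb,\bx)}), \qquad Q_{\bb,\bx}=z^{x_k}Q_\ell(z^{\be(\bb,\bx)}).\]

For $I=\{i_1<i_2<\dots\} \subset \{1,\dots,k\}$, let $x_I=x_{i_1}-x_{i_2}+x_{i_3}-\dots$. Then $P_{\bb,\bx}$ and $Q_{\bb,\bx}$ are the sums of the terms
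\begin{equation}\label{eq.paths}
z^{x_I}\prod_{i \in I}(1-z^{b_i})\prod_{i \notin I}(1+z^{b_i})
\end{equation}
over all $I$ of even and of odd cardinality, respectively. To see this, take the steps of the recursion two at a time. With $x_{k+1}=0$, this gives
\[\begin{pmatrix} P_{\bb,\bx}\\ Q_{\bb,\bx}\end{pmatrix}=J_k\cdots J_1\begin{pmatrix}1\\0\end{pmatrix}, \qquad J_i=\begin{pmatrix}1&0\\0&z^{x_i-x_{i+1}}\end{pmatrix}\begin{pmatrix}1+z^{b_i}&1-z^{b_i}\\1-z^{b_i}&1+z^{b_i}\end{pmatrix}.\]
On expanding the product, $I$ is the set of indices at which an off-diagonal entry is chosen.

We finally define
\[S_{\bb,\bx}=P_{\bb,\bx}\ol{P_{\bb,\bx}}-Q_{\bb,\bx}\ol{Q_{\bb,\bx}}, \qquad W_{\bb,\bx}=\ol{P_{\bb,\bx}}\,Q_{\bb,\bx},\]
so that $q_0(S_{\bb,\bx},W_{\bb,\bx})=N^2$. By \eqref{eq.paths},
\begin{equation}\label{eq.values}
S_{\bb,\bx}(\zeta)=N \quad \text{and} \quad W_{\bb,\bx}(\zeta)=0 \qquad \text{if } \zeta^{b_1}=\dots=\zeta^{b_k}=1.
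\end{equation}

A congruence for $(S,W)$ determines $(P,Q)$ only up to a factor of norm one. To control this factor we use the self-conjugacy argument from the theory of difference sets (see Turyn \cite{turyn}). It requires that
\begin{equation}\tag{$\mathfrak{M}_2$}
2^f \equiv -1 \pmod M \quad \text{for some } f \ge 1.
\end{equation}
In particular, $M$ is odd.

\begin{lemma}\label{lem.ternary}
Let $\bb,\br \in \Z^k$. Assume $(\mathfrak{M}_1)$ for $\be=\be(\bb,\br)$, as well as $(\mathfrak{M}_2)$. Suppose that $(S,W) \in \mathcal{F}$ satisfies $q_0(S,W)=N^2$ and
\[(S,W) \equiv (S_{\bb,\br},W_{\bb,\br}) \pmod{z^M-1}.\]
Then $(S,W)=(S_{\bb',\bx},W_{\bb',\bx})$ for some $\bb' \equiv \bb$ and $\bx \equiv \br \pmod M$.
\end{lemma}

\begin{proof}
We begin by constructing $P$ and $Q$. The monomial $y_1\cdots y_\ell$ has coefficient $\pm1$ in $\ol{P_\ell}Q_\ell$. By $(\mathfrak{M}_1)$ it follows that $W_{\bb,\br} \not\equiv 0 \pmod{z^M-1}$, and hence $W \ne 0$. Since $2$ divides $S^2$, the polynomials $R_{\pm}=(N \pm S)/2$ lie in $\Z[t]$. They satisfy
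\[R_++R_-=N, \qquad R_+R_-=W\ol W,\]
and so both are non-negative on the unit circle.

Write $R_\pm=c_\pm R_\pm'$ and $W=c_0W'$, where $c_\pm,c_0$ are positive integers and $R'_\pm,W' \in \Lambda$ are primitive. By Gauss's lemma, $c_+c_-=c_0^2$ and $R_+'R_-'=W'\ol{W'}$. A common divisor of $R_+'$ and $R_-'$ is primitive and divides $N$, so these two are coprime in the factorial ring $\Lambda$. We can thus write $W'=\ol{P'}Q'$, where the prime factors of $\ol{P'}$ divide $R_+'$ and those of $Q'$ divide $R_-'$.

Since $\ol{R'_\pm}=R'_\pm$, unique factorization shows that $P'\ol{P'}$ and $Q'\ol{Q'}$ agree with $R_+'$ and $R_-'$ up to units. These units are positive on the unit circle, so they equal $1$. By \eqref{eq.values} we have $S(1)=N$, and hence $c_+P'(1)^2=4^k$. Thus $c_+$ is a square, and then so is $c_-$. With $P=\sqrt{c_+}\,P'$ and $Q=\sqrt{c_-}\,Q'$ we obtain
\[P\ol P+Q\ol Q=N, \qquad S=P\ol P-Q\ol Q, \qquad W=\ol PQ.\]

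We next work in the torsion-free ring $\Gamma=\Lambda/(z^M-1)$. Let $\mathbf{u}$ and $\mathbf{u}_0$ be the images of the column vectors $(P,Q)^T$ and $(P_{\bb,\br},Q_{\bb,\br})^T$, and let $*$ denote the conjugate transpose. Our hypothesis says that $\mathbf{u}\mathbf{u}^*=\mathbf{u}_0\mathbf{u}_0^*$. Multiplying by $\mathbf{u}$ on the right, we find that
\[\mathbf{u}=\lambda\mathbf{u}_0, \qquad \text{where } \lambda=N^{-1}\mathbf{u}_0^*\mathbf{u} \in \Gamma[\tfrac12].\]
As $\mathbf{u}^*\mathbf{u}=\mathbf{u}_0^*\mathbf{u}_0=N$, we have $\lambda\ol\lambda=1$.

Let $h \ge 0$ be minimal with $\mu=2^h\lambda \in \Gamma$, and suppose that $h \ge 1$. By $(\mathfrak{M}_2)$ we have $\ol\mu \equiv \mu^{2^f} \pmod 2$. Since $\mu\ol\mu=4^h$, the image of $\mu$ in $\Gamma/2\Gamma$ is nilpotent. This ring is reduced because $M$ is odd. Hence $\mu \in 2\Gamma$, contrary to the choice of $h$.

We conclude that $\lambda \in \Gamma$. The squares of its coefficients have sum $1$, so $\lambda=\pm z^j$. We may multiply $P$ and $Q$ by $\pm z^{-j}$ without changing $S$ and $W$, and may therefore assume that $\mathbf{u}=\mathbf{u}_0$.

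Now Lemma \ref{lem.rigid} applies to $P$ and $z^{-r_k}Q$. After another multiplication by a power of $z$, we have $P=P_\ell(z^{\be'})$ and $Q=z^{x_k}Q_\ell(z^{\be'})$, where $\be' \equiv \be(\bb,\br)$ and $x_k \equiv r_k \pmod M$. The equation $\be'=\be(\bb',\bx)$ then defines $\bb'$ and $x_1,\dots,x_{k-1}$ with the required properties.
\end{proof}

\section{Intermezzo: The expansion at roots of unity}

The parameters $\bb$ and $\bx$ can be detected by expanding $W_{\bb,\bx}$ near a root of unity. In the following lemma, the error terms refer to orders of vanishing at $s=0$.

\begin{lemma}\label{lem.expansion}
Let $\zeta$ be a primitive $p$-th root of unity, and suppose that $\bb \equiv \mathbf{0}$ and $\bx \equiv \br \pmod p$. For $z=\zeta e^s$ we have
\begin{equation}\label{eq.first}
W_{\bb,\bx}=-\frac N2\sum_{i}\zeta^{r_i}b_i\,s+O(s^2)
\end{equation}
and
\begin{equation}\label{eq.second}
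W_{\bb,\bx}-W_{\bb,\br}=-\frac N2\sum_{i}\zeta^{r_i}b_i\left((x_i-r_i)s^2+\frac{x_i^2-r_i^2}{2}\,s^3\right)+O(s^4).
\end{equation}
\end{lemma}

\begin{proof}
Put
\[\tau_i=\frac{1-z^{b_i}}{1+z^{b_i}}=-\frac{b_is}{2}+O(s^3)\]
and $\tau_I=\prod_{i \in I}\tau_i$. Inverting $z$ changes the sign of $\tau_i$. Hence \eqref{eq.paths} gives
\[W_{\bb,\bx}=\prod_{i}\bigl(2+2\cosh(b_is)\bigr)\sum_{\vert I\vert \text{ even}}\ \sum_{\vert I'\vert \text{ odd}} \tau_I\tau_{I'}z^{x_{I'}-x_I}.\]
The product is independent of $\bx$ and equals $N+O(s^2)$.

If $\vert I\vert+\vert I'\vert \ge 3$, then $\tau_I\tau_{I'}=O(s^3)$. Moreover, the accompanying power of $z$ changes only by $O(s)$ when $\bx$ is replaced by $\br$. These terms are therefore absorbed by the errors in both formulae. The remaining terms have the sum $\sum_i \tau_i\zeta^{r_i}e^{x_is}$, and the lemma follows by expanding the exponentials.
\end{proof}

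The powers $\zeta^{\rho}$, for $\rho$ in any proper subset of $\Z/p\Z$, are linearly independent over $\Q$ when $p$ is prime. Prescribing the coefficients in \eqref{eq.second} will therefore give separate equations for the different residue classes of the $r_i$. By using many primes, we can group the indices in many different ways.

\section{Synthesis}

\subsection{The test primes}

We identify the indices $1 \le i \le k$ with the pairs $(a,j)$, where $1 \le a \le n$ and $1 \le j \le 6$, in lexicographic order. Let $\sigma_j=1$ for $j \le 3$ and $\sigma_j=-1$ for $j \ge 4$.

To each item in the following list we assign its own prime $p>7n+7$ with $p \equiv 3 \pmod 8$. We call these the \emph{test primes}. Each comes with an order $h_p$ and a function $\rho_p$ on the indices, which is zero wherever it is not specified.

\begin{enumerate}
\item[(A)] One prime with $h_p=2$, for which $\rho_p(a,j)-7a$ takes the values $0,4,5,1,2,6$ for $j=1,\dots,6$.
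\item[(B)] For each $a$ and each pair $j \le 3<j'$, a prime with $h_p=3$ and $\rho_p(a,j)=\rho_p(a,j')=1$.
\item[(C)] For each equation \eqref{eq.linear}, a prime with $h_p=3$, and with $\rho_p(a,1)=1$ and $\rho_p(a,2)=-1$ for all $a \in A$.
\item[(D)] For each equation \eqref{eq.quadratic}, a prime with $h_p=4$, and with $\rho_p(a,j)=1$ for all $a \in T$ and all $j$.
\end{enumerate}
In every case, $\rho_p$ omits some residue class modulo $p$, and
\begin{equation}\label{eq.balanced}
\sum_{j=1}^6\sigma_j\rho_p(a,j)=0 \qquad (1 \le a \le n).
\end{equation}
In case (A), the values of $\rho_p$ are distinct modulo $p$.

\subsection{The choice of parameters}

We first choose non-zero integers $\beta_i$ satisfying
\begin{equation}\tag{$\mathfrak{B}_1$}
\beta_{a,2}=\beta_{a,1}+1 \quad \text{and} \quad \sum_{j=1}^6\beta_{a,j}=\gamma_a \qquad (1 \le a \le n),
\end{equation}
and such that $\sum_i\delta_i/\beta_i \ne 0$ for all non-zero $\bd \in \{-2,\dots,2\}^k$. To see that this is possible, regard the $\beta_{a,j}$ with $j \in \{1,3,4,5\}$ as free variables. Then the $\beta_i$ are non-constant affine functions, no two of them proportional. Each sum $\sum_i\delta_i/\beta_i$ is thus a non-zero rational function, and some integer point avoids all their zeros and poles.

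Next we choose a positive integer $L$ such that
\begin{equation}\tag{$\mathfrak{B}_2$}
b_i:=L/\beta_i \text{ is an integer divisible by every test prime} \qquad (1 \le i \le k).
\end{equation}

The vector $\br \in \Z^k$ is required to satisfy
\begin{equation}\tag{$\mathfrak{R}_1$}
r_i \equiv \rho_p(i) \pmod p \quad \text{for all $i$ and all test primes } p
\end{equation}
and
\begin{equation}\tag{$\mathfrak{R}_2$}
\sum_{j=1}^6\sigma_jr_{a,j}=0 \qquad (1 \le a \le n).
\end{equation}
By \eqref{eq.balanced} and the Chinese remainder theorem, these conditions define a coset of a subgroup of finite index in the lattice $\mathcal{R}$ of solutions to $(\mathfrak{R}_2)$. We claim that $\br$ can be chosen in this coset so that
\begin{equation}\label{eq.generic}
\bd \cdot \be(\bb,\br) \ne 0 \quad \text{for all non-zero } \bd \in \{-2,\dots,2\}^{\ell}.
\end{equation}

The left-hand side has the shape
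\[\sum_{i=1}^k\delta_i'b_i+\sum_{i=1}^k(\delta_i''-\delta_{i-1}'')r_i,\]
where $\delta_0''=\delta_k''=0$ and $\vert\delta_i'\vert,\vert\delta_i''\vert \le 2$. If all the $\delta_i''$ vanish, it is non-zero by the choice of the $\beta_i$. Otherwise the second sum does not vanish identically on $\mathcal{R}$. For if it did, there would be integers $\mu_a$ with $\delta_i''-\delta_{i-1}''=\mu_a\sigma_j$ for $i=(a,j)$. Summation gives $\delta''_{(a,3)}=3\mu_a$, which forces every $\mu_a$, and hence every $\delta_i''$, to be zero. Thus \eqref{eq.generic} excludes only finitely many hyperplanes, and the claim follows.

Finally, let $M$ be the product of the test primes and one further prime congruent to $3$ modulo $8$. If the last prime is large enough, then \eqref{eq.generic} implies $(\mathfrak{M}_1)$ for $\be=\be(\bb,\br)$. For each $p \mid M$, the number $(p-1)/2$ is odd and $2^{(p-1)/2} \equiv -1 \pmod p$. Hence $(\mathfrak{M}_2)$ holds with $f=\prod_{p \mid M}(p-1)/2$.

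\subsection{The congruence}

With $p$ running over the test primes, let
\[\Theta=(z^M-1)\prod_p\Phi_p^{h_p-1}.\]
The ideal generated by $\Theta$ is stable under conjugation. We put $\kappa_p=LMc_A(z+z^{-1}-2)$ if $p$ is the prime attached to the equation \eqref{eq.linear}, and $\kappa_p=0$ for primes of the types (A), (B) and (D).

Let $S_*=S_{\bb,\br}$. By the Chinese remainder theorem we can compute $W_* \in \Lambda_\Q$ such that
\[W_* \equiv W_{\bb,\br}-\frac{N}{2p^2}\,\kappa_p\,(z^p-1)^2 \pmod{\Phi_p^{h_p}}\]
for all test primes $p$, and such that $W_* \equiv W_{\bb,\br}$ modulo all other irreducible factors of $z^M-1$. Then $W_* \equiv W_{\bb,\br} \pmod{z^M-1}$, and in the notation of Lemma \ref{lem.expansion} we have
\begin{equation}\label{eq.target}
W_*-W_{\bb,\br}=-\frac N2\kappa_p(\zeta)s^2+O(s^{h_p}).
\end{equation}
We also note that
\begin{equation}\label{eq.targetnorm}
q_0(S_*,W_*) \equiv N^2 \pmod{\Theta}.
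\end{equation}
This needs checking only modulo $\Phi_p^3$ for $p$ of type (C). There it holds because $\Phi_p$ divides $W_{\bb,\br}$, by \eqref{eq.values}, while $\Phi_p^2$ divides $W_*-W_{\bb,\br}$.

\begin{lemma}\label{lem.encoding}
The system $\Sigma$ is soluble in integers if and only if there is $(S,W) \in \mathcal{F}$ with $q_0(S,W)=N^2$ and $(S,W) \equiv (S_*,W_*) \pmod{\Theta\Lambda_\Q}$.
\end{lemma}

\begin{proof}
For $\mathbf{U} \in \Z^n$, define $\bx=\bx(\mathbf{U})$ by
\[x_{a,j}=r_{a,j}+M\sigma_j\beta_{a,j}U_a.\]
We first show that
\begin{equation}\label{eq.equivalence}
W_{\bb,\bx(\mathbf{U})} \equiv W_* \pmod \Theta \quad \text{if and only if $\mathbf{U}$ solves } \Sigma.
\end{equation}
The congruence modulo $z^M-1$ always holds, so we have to compare \eqref{eq.second} with \eqref{eq.target} at each test prime. By $(\mathfrak{B}_2)$,
\[b_{a,j}(x_{a,j}-r_{a,j})=LM\sigma_jU_a,\]
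and the sum of these numbers over $j$ is zero. Using $(\mathfrak{B}_1)$ and $(\mathfrak{R}_2)$, we also find that
\[\sum_{j=1}^6b_{a,j}(x_{a,j}^2-r_{a,j}^2)=\sum_{j=1}^6LM\sigma_jU_a\,(2r_{a,j}+M\sigma_j\beta_{a,j}U_a)=LM^2\gamma_aU_a^2.\]

We now insert the residues $(\mathfrak{R}_1)$. For the prime of type (A) there is no condition. For the types (B) and (D), the coefficient of $s^2$ in \eqref{eq.second} vanishes automatically. For type (C), comparing the coefficients of $s^2$ gives the condition
\[LM(\zeta+\zeta^{-1}-2)\sum_{a \in A}U_a=\kappa_p(\zeta),\]
which is \eqref{eq.linear}. For type (D), the coefficient of $s^3$ gives the condition
\[\zeta\sum_{a \in T}\gamma_aU_a^2+\sum_{a \notin T}\gamma_aU_a^2=0.\]
This implies \eqref{eq.quadratic}. Conversely, it holds if all the equations \eqref{eq.quadratic} do, because the triples are disjoint and $\gamma_a=0$ outside them. This proves \eqref{eq.equivalence}.

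Suppose now that $\mathbf{U}$ solves $\Sigma$, and let $(S,W)=(S_{\bb,\bx},W_{\bb,\bx})$ with $\bx=\bx(\mathbf{U})$. Then $q_0(S,W)=N^2$ and $W \equiv W_* \pmod\Theta$, so \eqref{eq.targetnorm} gives $S^2 \equiv S_*^2 \pmod\Theta$. By \eqref{eq.values}, $S+S_*$ is coprime to $\Phi_p$ for each test prime. Since also $S \equiv S_* \pmod{z^M-1}$, we obtain $S \equiv S_* \pmod \Theta$.

Conversely, let $(S,W)$ be as in the statement. By Lemma \ref{lem.ternary} we have $W=W_{\bb',\bx}$ with $\bb' \equiv \bb$ and $\bx \equiv \br \pmod M$. At the prime of type (A), formula \eqref{eq.first} gives $\sum_i\zeta^{r_i}(b_i'-b_i)=0$, and hence $\bb'=\bb$.

Put $w_i=b_i(x_i-r_i)$. At the primes of type (B), formula \eqref{eq.second} gives $\sum_i\zeta^{r_i}w_i=0$, and so $w_{a,j}+w_{a,j'}=0$ whenever $j \le 3<j'$. Thus $w_{a,j}=\sigma_ju_a$ for certain integers $u_a$. The numbers
\[\sigma_j\beta_{a,j}u_a=L(x_{a,j}-r_{a,j})\]
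are divisible by $LM$. As $\beta_{a,2}-\beta_{a,1}=1$, it follows that $u_a=LMU_a$ with $U_a \in \Z$. Hence $\bx=\bx(\mathbf{U})$, and $\mathbf{U}$ solves $\Sigma$ by \eqref{eq.equivalence}.
\end{proof}

\subsection{The endgame}

It remains to replace the residue class in Lemma \ref{lem.encoding} by a free submodule. Let
\[\mathcal{L}=\{(S,W) \in \mathcal{F}: (S,W) \equiv \lambda\,(S_*,W_*) \!\!\pmod{\Theta\Lambda_\Q} \text{ for some } \lambda \in \Q[t]\}.\]

\begin{lemma}\label{lem.free}
The $\Z[t]$-module $\mathcal{L}$ is free of rank three, and a basis can be computed.
\end{lemma}

\begin{proof}
By definition, $\mathcal{L}$ is the kernel of an explicit homomorphism from $\mathcal{F}$ to a finite-dimensional vector space over $\Q$. It contains $\Theta\ol\Theta\mathcal{F}$, and $\Theta\ol\Theta$ is a monic polynomial in $t$ up to sign. Hence $\mathcal{L}$ has rank three, a finite set of generators can be found by linear algebra over $\Z$, and $\mathcal{E}=\mathcal{F}/\mathcal{L}$ is a free abelian group of finite rank.

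The map $t \otimes 1-1 \otimes t$ yields a free resolution
\[0 \to \Z[t] \otimes_\Z \mathcal{E} \to \Z[t] \otimes_\Z \mathcal{E} \to \mathcal{E} \to 0.\]
By Schanuel's lemma, $\mathcal{L}$ is therefore projective. Seshadri \cite{seshadri} proved that every finitely generated projective module over $R[t]$ is free when $R$ is a principal ideal domain. Thus $\mathcal{L}$ has a basis. We find one by searching through all triples in $\mathcal{L}$, together with all possible expressions of the known generators in terms of them.
\end{proof}

If $\Sigma$ is soluble, then $q_0$ takes the value $N^2$ on $\mathcal{L}$ by Lemma \ref{lem.encoding}.

Conversely, let $(S,W) \in \mathcal{L}$ satisfy $q_0(S,W)=N^2$, and let $\lambda$ be as in the definition of $\mathcal{L}$. Since $\ol\lambda=\lambda$, it follows from \eqref{eq.targetnorm} that $\lambda^2 \equiv 1 \pmod\Theta$. In particular, $\lambda$ takes the values $\pm1$ at the $M$-th roots of unity. Suppose that it takes the value $1$ at exactly $j$ of them. We have
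\[N^2\lambda \equiv SS_{\bb,\br}+4W\ol{W_{\bb,\br}} \pmod{z^M-1},\]
so the image of $(1+\lambda)/2$ in $\Lambda_\Q/(z^M-1)$ has coefficients in $\Z[\frac12]$. Its constant coefficient is the average of its values, which is $j/M$. As $M$ is odd, we must have $j=0$ or $j=M$.

Replacing $(S,W)$ by its negative if necessary, we may assume that $j=M$. Then $\lambda+1$ is coprime to $\Theta$, and hence $\lambda \equiv 1 \pmod \Theta$. By Lemma \ref{lem.encoding}, the system $\Sigma$ is soluble.

Writing $q_0$ in the basis from Lemma \ref{lem.free}, we have computed from $c$ a ternary form over $\Z[t]$ which represents $N^2$ if and only if $c$ belongs to our non-recursive set. This completes the proof of Theorem \ref{thm.ternary}, and with it that of Theorem \ref{thm.h10}.

\section{Binary forms}

We now prove Theorem \ref{thm.binary}. The notation of the previous sections is no longer in force. We use the following known algorithms:
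\begin{itemize}
\item Ideal membership in $\Z[t]$ is decidable \cite{asch}.
\item One can decide whether a divisor on a curve over $\Q$ is principal, and if so find a function with this divisor \cite{hess}.
\item The N\'eron--Tate height $\hat h$ of a divisor class of degree zero on such a curve can be computed to any given precision \cite{bhm}.
\end{itemize}

Let $q=ax^2+bxy+cy^2$ and $D=b^2-4ac$. We may assume that $q$ and the target $m \in \Z[t]$ are non-zero.

If $D=0$, then $q=g(\alpha x+\beta y)^2$ with $g,\alpha,\beta \in \Z[t]$. We only have to test whether $m/g$ is the square of an element of the ideal $(\alpha,\beta)$. If $D$ is a non-zero square, then $q$ is a product of two independent linear forms over $\Z[t]$, and each of the finitely many factorizations of $m$ gives one candidate for $(x,y)$.

Assume from now on that $D$ is not a square. Let $E=\Q(t)(\sqrt D)$, with conjugation $u \mapsto u'$, and let $B$ be the integral closure of $\Q[t]$ in $E$. The map
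\[(x,y) \mapsto u=2ax+by+y\sqrt D\]
is a $\Q(t)$-linear bijection from $\Q(t)^2$ to $E$. A representation of $m$ gives an element $u \in B$ with $uu'=4am$. The ideal $uB$ divides $4amB$ and so belongs to a finite computable list. We may therefore regard it as given.

\subsection{Reduction to a recurrence}

Suppose first that $E=K(t)$ for a quadratic number field $K$. Then $B=K[t]$, so $u=\xi u_0$ with $u_0$ known and $\xi \in K$. The values of $\xi$ for which $x,y \in \Z[t]$ form a computable lattice of rank at most two in $K$. On this lattice we have to solve a binary quadratic equation over $\Z$, which is decidable \cite{siegel}.

Otherwise $E$ is the function field of a geometrically irreducible curve over $\Q$. The divisor of $u$ determines $u$ up to a rational factor, and the condition $uu'=4am$ leaves at most two choices for this factor. If $E$ has only one place above $t=\infty$, then the divisor is determined by $uB$, and we are done.

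If there are two such places, the divisor of $u$ is $\Delta_1+j\Delta_2$ for some $j \in \Z$. Here $\Delta_1$ is a known divisor of degree zero and $\Delta_2$ is the difference of the two places. The rational torsion of the Jacobian injects into its reduction at an odd prime of good reduction, so we can determine the order of the class of $\Delta_2$. If the order is infinite, then $j^2\hat h(\Delta_2)=\hat h(\Delta_1)$ gives a computable bound for $j$, and we are done again.

If the order is $d<\infty$, choose $\varepsilon_0$ with divisor $d\Delta_2$ and put $\varepsilon=\varepsilon_0/\varepsilon_0'$. This function has norm $1$ and divisor $2d\Delta_2$. The candidates for $u$ thus form finitely many computable sequences $u_1\varepsilon^j$. Every non-zero $\Q(t)$-linear form on $E$ has the shape $u \mapsto \operatorname{Tr}(\alpha u)$ with $\alpha \ne 0$. It therefore remains to decide, for given $\alpha_1,\alpha_2 \in E^\times$, whether there is $j \in \Z$ with
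\begin{equation}\label{eq.recurrence}
\alpha_i\varepsilon^j+\alpha_i'\varepsilon^{-j} \in \Z[t] \qquad (i=1,2).
\end{equation}

\subsection{The local conditions}

Since $\Z[t]$ is factorial, \eqref{eq.recurrence} holds if and only if both expressions are integral at every normalized valuation $\nu$ of $E$ above a prime element of $\Z[t]$. This is automatic whenever $\varepsilon$, $\alpha_i$ and $\alpha_i'$ are units at $\nu$, so only a finite computable set of valuations matters.

If $\nu(\varepsilon) \ne 0$ for one of them, then integrality fails beyond a computable bound for $\vert j\vert$. Otherwise each condition takes the form
\begin{equation}\label{eq.local}
\nu(\varepsilon^{2j}-\eta) \ge h
\end{equation}
with $\nu(\varepsilon)=0$ and with given $\eta \in E$ and $h \in \Z$. If $h \le 0$ or $\nu(\eta) \ne 0$, its truth does not depend on $j$. We may thus assume that $h>0$ and $\nu(\eta)=0$.

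The residue field of $\nu$ is a number field or a finite extension of $\mathbb{F}_p(t)$. If the residue of $\varepsilon$ is not a root of unity, it has positive height. In that case, comparing heights in the residue field gives a computable bound for $\vert j\vert$.

If the residue is a root of unity, we divide the values of $j$ into residue classes and adjust $\varepsilon$ and $\eta$ accordingly, so that $\nu(\varepsilon^2-1)>0$. In residue characteristic $p$, condition \eqref{eq.local} then depends only on $j$ modulo $p^h$. In residue characteristic zero, the quotient of the valuation ring by the $h$-th power of its maximal ideal is a finite-dimensional $\Q$-algebra. In this algebra
\[\varepsilon^{2j}=\sum_{l<h}\binom jl(\varepsilon^2-1)^l,\]
so \eqref{eq.local} is a system of polynomial equations in the single unknown $j$.

In every case, the admissible $j$ form a computable finite union of points and residue classes. We can decide whether finitely many such sets have a common element, and Theorem \ref{thm.binary} follows.

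\section{List of assumptions}

In the proof of Theorem \ref{thm.ternary}, the following conditions are imposed for all indices $a$ and $i$ and all test primes $p$.
\begin{gather*}
\bd \cdot \be(\bb,\br) \not\equiv 0 \pmod M \quad \text{for all non-zero } \bd \in \{-2,\dots,2\}^{\ell} \tag{$\mathfrak{M}_1$}\\
2^f \equiv -1 \pmod M \quad \text{for some } f \ge 1 \tag{$\mathfrak{M}_2$}\\
\beta_{a,2}=\beta_{a,1}+1, \qquad \beta_{a,1}+\dots+\beta_{a,6}=\gamma_a \tag{$\mathfrak{B}_1$}\\
b_i=L/\beta_i \in p\Z \tag{$\mathfrak{B}_2$}\\
r_i \equiv \rho_p(i) \pmod p \tag{$\mathfrak{R}_1$}\\
r_{a,1}+r_{a,2}+r_{a,3}=r_{a,4}+r_{a,5}+r_{a,6} \tag{$\mathfrak{R}_2$}
\end{gather*}

\end{document}
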